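\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the Ornstein--Weiss theorem for infinite measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Galatolo, Kim and Park on return times to cylinders in systems preserving an infinite measure.
The tools are Kac's formula and the classical ergodic and entropy theorems.
The limit form of the theorem is obtained with no mixing hypothesis.
Three examples show that the statement in the original preprint has to be amended, and it is the amended statement that we prove.
\end{abstract}

\section{Introduction}

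Poincar\'e's theorem guarantees that a typical orbit of a probability preserving system returns close to its initial point.
Quantitative recurrence asks how long this takes.
For returns to small balls the answer is tied to dimension (\cite{Bo}, \cite{BS}), and for returns to cylinders it is tied to entropy.
Given a finite partition $\xi$, let $\xi_n(x)$ be the atom of $\xi_n=\bigvee_{i=0}^{n-1}T^{-i}\xi$ containing $x$, and put
$$R_n(x)=\min\{j\ge1: T^jx\in\xi_n(x)\}.$$
Ornstein and Weiss (\cite{OW}, \cite{OW2}) showed that $\frac1n\log R_n\to h_\mu(T)$ a.e.\ when $T$ is ergodic and $\xi$ generates.

Suppose now that $T$ is a conservative, ergodic, measure preserving transformation (c.e.m.p.t.) of a $\sigma$-finite space $(X,\mathcal A,\mu)$.
The role of $n$ passes to the sums $S_n(f,x)=\sum_{k=0}^{n-1}f(T^kx)$.
They are all comparable, by Hopf's theorem (see \cite{A}): if $f,g\in L^1(\mu)$ and $\int g\,d\mu\neq0$, then
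$$\frac{S_n(f,x)}{S_n(g,x)}\longrightarrow\frac{\int f\,d\mu}{\int g\,d\mu}\quad\text{a.e.}$$
For $0<\mu(B)<\infty$ let $\varphi_B$ be the first return time to $B$.
The induced map $T_B=T^{\varphi_B}$ is ergodic and preserves the normalized restriction of $\mu$ to $B$.
Krengel's entropy \cite{Kr} is $h_\mu(T)=\mu(B)h(T_B)$, a number which is the same for all such $B$.

In this setting Galatolo, Kim and Park \cite[Theorem 2.3]{GKP} found the formula
\begin{equation}\label{main}
\limsup_{n\to\infty}\frac{\log R_n(x)}{S_n(f,x)}=\frac{h_\mu(T)}{\alpha\int f\,d\mu}\quad\text{a.e.},
\end{equation}
where $\alpha$ is a critical moment of return times.
They replace the upper limit by a limit when there is a Darling--Kac set with a mixing return time process and a regularly varying return sequence \cite[Theorem 3.2]{GKP}.
Their proof, the only one we know, rests on the Ornstein--Weiss theorem, on Aaronson's ergodic theorem \cite{A81}, and on an argument by contradiction about gaps in the sequence of induced return times.
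The limit form also uses the law of the iterated logarithm of Aaronson and Denker \cite{AD}.

The purpose of this note is to prove both theorems with less.
We keep the first step of \cite{GKP}, which is to induce on a set of finite measure.
One application of Kac's formula then replaces Aaronson's theorem, and the single inequality \eqref{low} replaces the gap argument.
Two first moment estimates replace the law of the iterated logarithm, and they need neither mixing nor regular variation.
We also include a few lines proving the Ornstein--Weiss theorem itself.
Thus, apart from basic entropy theory, the proofs quote only Kac's formula and the theorems of Birkhoff, Hopf and Shannon--McMillan--Breiman.

The preprint \cite{GKP} states \eqref{main} for a finite generator having an atom $A$ with $0<\mu(A)<\infty$, assuming only $h_\mu(T)<\infty$.
Read literally this is false, and three amendments are needed.
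\begin{enumerate}
\item The partition induced on $A$ must be assumed to have finite entropy. The proof in \cite{GKP} uses this tacitly, when it applies the Ornstein--Weiss theorem to that partition.
\item The exponent $\alpha$ must be computed from the return times to all sets, as in Aaronson's theorem, and not from the return time to $A$ alone.
\item The indeterminate case $h_\mu(T)=\alpha=0$ must be excluded.
\end{enumerate}
(Also, if $\int f\,d\mu<0$, the upper limit becomes a lower limit.)
We recall that the journal version of \cite{GKP}, which we could not consult, makes changes of this kind, and we claim no priority for them.

Section 2 proves \eqref{main} and Section 3 proves the limit form.
Section 4 checks the hypotheses for Manneville--Pomeau maps.
Section 5, on which the proofs do not depend, gives one counterexample for each amendment.

\section{General case}

Let $T$ be a c.e.m.p.t., let $\xi$ be a finite generating partition, and let $A$ be an atom of $\xi$, or a union of atoms, with $0<\mu(A)<\infty$.
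Write
$$S_n=S_n(1_A,x),\qquad \bar h=h(T_A)=h_\mu(T)/\mu(A).$$
For a.e.\ $x$ we have $S_n\to\infty$, and every $R_n(x)$ is finite.
The \emph{induced partition} $\xi_A$ of $A$ has as atoms the sets $A\cap\{\varphi_A=k\}\cap V$, with $k\ge1$ and $V\in\xi_k$.
It records the $\xi$-name of one excursion from $A$.
Since $\xi_A$-names determine $\xi$-names, it generates for $T_A$.

We start with the theorem for probability measures.
The proof is the one of Kontoyiannis \cite{Ko}, after Wyner and Ziv \cite{WZ}, adapted to forward returns.

\begin{fact}[\cite{OW}, \cite{OW2}]\label{ow}
Let $U$ be an ergodic transformation preserving a probability $P$, and let $\eta$ be a countable partition with $H(\eta)<\infty$.
Let $r_m(y)$ be the first return time of $y$ to $\eta_m(y)$ under $U$.
Then $\frac1m\log r_m\to h(U,\eta)$ a.e.
\end{fact}

\begin{proof}
Let $y_0y_1\dots$ be the $\eta$-name of $y$, and put
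$$p_m=P(y_0\dots y_{m-1}),\qquad q_m=P(y_0\dots y_{m-1}\mid y_my_{m+1}\dots)=\prod_{i<m}q_1\circ U^i.$$
Both $-\frac1m\log p_m$ and $-\frac1m\log q_m$ tend to $h(U,\eta)$ a.e.
The first limit is the Shannon--McMillan--Breiman theorem \cite{Ch}.
The second is Birkhoff's theorem, since $-\int\log q_1\,dP=h(U,\eta)$.
For $\theta>1$ we have
$$\int r_mp_m\,dP=1,\qquad \int\frac{dP}{r_m^{\theta}\,q_m}\le\sum_{j\ge1}j^{-\theta}.$$
The equality is Kac's formula on each atom of $\eta_m$.
For the inequality, condition on $y_my_{m+1}\dots$.
At most one initial word gives $r_m=j$, because the relations $y_i=y_{i+j}$ determine $y_{m-1},\dots,y_0$ in turn.
By Markov's inequality and the Borel--Cantelli lemma, a.e.\ both integrands are eventually at most $m^2$.
Take logarithms and let $\theta\downarrow1$.
\end{proof}

The next statement is \cite[Lemma 2.1]{GKP}.
The comparison of cylinders in its proof goes back to Krengel (see \cite[Section 4]{AP}).

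\begin{lemma}\label{induce}
If $H(\xi_A)<\infty$, then $\log S_{R_n}=(\bar h+o(1))S_n$ for a.e.\ $x\in A$.
\end{lemma}

\begin{proof}
Take $U=T_A$ and $\eta=\xi_A$, so that $h(U,\eta)=\bar h$, and let $m=S_n$.
The $\xi$-name of $x$ of length $n$ is contained in its first $m$ excursions.
It contains the first $m-1$ of them, together with the return to $A$ that follows.
Hence
\begin{equation}\label{incl}
\eta_m(x)\subset\xi_n(x)\subset\eta_{m-1}(x).
\end{equation}
Now $S_{R_n}$ is the first return time of $x$ to $\xi_n(x)\subset A$ under $U$.
So $r_{m-1}\le S_{R_n}\le r_m$, and Fact \ref{ow} applies.
\end{proof}

Define
$$\alpha=\sup\Big\{\beta\in[0,1]:\ \int_B\varphi_B^\beta\,d\mu<\infty\text{ for some $B$ with }0<\mu(B)<\infty\Big\}.$$
(When $\mu(X)=\infty$, the restriction $\beta\le1$ is automatic by Kac's formula.)
The following lemma is all that we need of Aaronson's theorem.
The use of subadditivity and of Kac's formula in its proof is his idea (\cite{A81}, \cite[Section 2.4]{A}).

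\begin{lemma}\label{growth}
$\displaystyle\liminf_{n\to\infty}\frac{\log S_n}{\log n}=\alpha$ a.e.
\end{lemma}

\begin{proof}
The lower limit is $T$-invariant, so it equals a constant $\ell\in[0,1]$ a.e.

Suppose that $g=1_B\varphi_B^\beta$ is integrable, where $0<\beta\le1$ and $0<\mu(B)<\infty$.
For $x\in B$, the excursions from $B$ begun before time $n$ have total length at least $n$.
Since $t^\beta$ is subadditive, $S_n(g,x)\ge n^\beta$.
Hopf's theorem gives $\ell\ge\beta$. Thus $\ell\ge\alpha$.

Conversely, let $0<\beta<\ell$.
There are $c>0$ and a set $B\subset A$ of positive measure on which $S_n\ge cn^\beta$ for all $n\ge1$.
Take $n=\varphi_B(x)$.
As $S_{\varphi_B}$ is the return time to $B$ under $T_A$, Kac's formula gives
$$c\int_B\varphi_B^\beta\,d\mu\le\int_BS_{\varphi_B}\,d\mu=\mu(A).$$
So $\beta\le\alpha$, and therefore $\ell\le\alpha$.
\end{proof}

\begin{theorem}\label{general}
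Let $T$ be a c.e.m.p.t.\ of a $\sigma$-finite space $(X,\mathcal A,\mu)$, and let $\xi$ be a finite generating partition.
Let $A$ be a union of atoms of $\xi$ with $0<\mu(A)<\infty$ and $H(\xi_A)<\infty$.
Assume that $h_\mu(T)$ and $\alpha$ are not both zero.
Then for every $f\in L^1(\mu)$ with $\int f\,d\mu>0$,
$$\limsup_{n\to\infty}\frac{\log R_n(x)}{S_n(f,x)}=\frac{h_\mu(T)}{\alpha\int f\,d\mu}\quad\text{a.e.},$$
where the right side is $+\infty$ if $\alpha=0$.
\end{theorem}

\begin{proof}
By Hopf's theorem we may take $f=1_A$.
Since $R_n(Tx)\le R_{n+1}(x)$, the upper and lower limits of $\log R_n/S_n$ do not increase along orbits.
As a.e.\ orbit visits any given set of positive measure, both limits are a.e.\ constant.
So it suffices to consider a point $x\in A$ satisfying Lemmas \ref{induce} and \ref{growth}.

Suppose $\alpha>0$ and let $0<\beta<\alpha$.
Then $k^\beta=O(S_k)$, so
$$\beta\log R_n\le\log S_{R_n}+O(1)=(\bar h+o(1))S_n.$$
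Hence the upper limit is at most $\bar h/\alpha$.
This finishes the proof if $\bar h=0$.

Suppose $\bar h>0$, so that $R_n\to\infty$, and let $\beta>\alpha$.
There are arbitrarily large $k$ with $S_k\le k^\beta$.
For each of them choose $n$ with $R_{n-1}\le k<R_n$.
Then $n\to\infty$ with $k$, and
\begin{equation}\label{low}
\beta\log R_n\ge\log S_k\ge\log S_{R_{n-1}}=(\bar h+o(1))S_n.
\end{equation}
Hence the upper limit is at least $\bar h/\beta$. Let $\beta\downarrow\alpha$.
\end{proof}

\section{Dual ergodic case}

Let $\hat T$ be the transfer operator of $T$.
For a set $Y$ with $0<\mu(Y)<\infty$ put $u_n=\sum_{k=1}^n\hat T^k1_Y$.
This means that for every bounded measurable $g$,
\begin{equation}\label{dual}
\int g\,u_n\,d\mu=\int_Y\sum_{k=1}^ng\circ T^k\,d\mu.
\end{equation}
Our only additional hypothesis is that, for some such $Y$ and some constant $\gamma$,
\begin{equation}\label{hyp}
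\frac{\log u_n}{\log n}\longrightarrow\gamma\quad\text{a.e.\ on }Y.
\end{equation}
In \cite[Theorem 3.2]{GKP} there is a Darling--Kac set $Y$, so that $u_n/a_n\to\mu(Y)$ almost uniformly on $Y$, and $a_n\sim n^\gamma s(n)$ with $s$ slowly varying.
Since $s(n)=n^{o(1)}$, this implies \eqref{hyp}.
More generally, \eqref{hyp} holds for every pointwise dual ergodic map with return sequence $a_n=n^{\gamma+o(1)}$.

For such maps, lower bounds on $S_n$ are usually derived from wandering rates and Aaronson's theorem (compare \cite[Lemma 3.8.5]{A} and \cite[Proposition 3.1]{AP}).
Here both bounds come directly from \eqref{dual}.

\begin{lemma}\label{two}
If \eqref{hyp} holds, then $\log S_n/\log n\to\gamma$ a.e. In particular $\gamma=\alpha$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$.
Choose $N$ and a set $B\subset Y$ of positive measure on which $n^{\gamma-\epsilon}\le u_n\le n^{\gamma+\epsilon}$ for all $n\ge N$.
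Write $V_n(x)=S_n(1_B,x)$.
For $n\ge N$ we claim that
$$\int_YV_n\circ T\,d\mu\le\mu(B)\,n^{\gamma+\epsilon},\qquad
n^{\gamma-\epsilon}\int_B\frac{d\mu}{V_n}\le\mu(Y)(1+\log n).$$
The first estimate is \eqref{dual} with $g=1_B$.
For the second, take $g=1/V_n$ on $B$ and $g=0$ elsewhere.
If $k$ is the $i$-th last time in $[1,n]$ at which $T^kx\in B$, then $V_n(T^kx)\ge i$.
So $\sum_{k=1}^ng(T^kx)\le1+\frac12+\dots+\frac1n$, and \eqref{dual} gives the claim.

By Markov's inequality and the Borel--Cantelli lemma, for a.e.\ $x\in B$ and all large $n$ of the form $2^j$,
$$V_n(Tx)\le n^{\gamma+2\epsilon}\qquad\text{and}\qquad V_n(x)\ge n^{\gamma-2\epsilon}.$$
Since $V_n$ is nondecreasing in $n$, Hopf's theorem shows that the upper and lower limits of $\log S_n/\log n$ lie within $2\epsilon$ of $\gamma$ a.e.\ on $B$.
They are invariant, hence a.e.\ constant, and $\epsilon$ is arbitrary.
The last assertion follows from Lemma \ref{growth}.
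\end{proof}

\begin{theorem}\label{limit}
Under the hypotheses of Theorem \ref{general}, assume also \eqref{hyp}.
Then $\gamma=\alpha$, and for every $f\in L^1(\mu)$ with $\int f\,d\mu\ne0$,
$$\lim_{n\to\infty}\frac{\log R_n(x)}{S_n(f,x)}=\frac{h_\mu(T)}{\alpha\int f\,d\mu}\quad\text{a.e.}$$
\end{theorem}

\begin{proof}
As before, take $f=1_A$ and $x\in A$.
If $\bar h=0$, Theorem \ref{general} already gives the result.
Otherwise $R_n\to\infty$, and Lemmas \ref{two} and \ref{induce} give
$$(\alpha+o(1))\log R_n=\log S_{R_n}=(\bar h+o(1))S_n.\qedhere$$
\end{proof}

\section{Manneville--Pomeau maps}

The hypothesis $H(\xi_A)<\infty$ costs nothing in the application which motivated \cite{GKP}.
If $\xi=\{A,X\setminus A\}$, then $\xi_A$ is the partition by the values of $\varphi_A$.
Comparing their distribution with the probability vector $(1/k(k+1))_{k\ge1}$, Gibbs' inequality gives
$$H(\xi_A)\le\frac1{\mu(A)}\int_A\log\big(\varphi_A(\varphi_A+1)\big)\,d\mu.$$

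Let $z\ge2$, and let $Tx=x+2^{z-1}x^z$ on $[0,\frac12)$ and $Tx=2x-1$ on $A=[\frac12,1)$.
The following facts are classical (\cite{Th}, \cite[Chapter 4]{A}).
The map is conservative and ergodic for an infinite, absolutely continuous invariant measure $\mu$, and $\xi$ generates.
It is pointwise dual ergodic with $a_n=n^{1/(z-1)+o(1)}$, and $\mu(A\cap\{\varphi_A>n\})=O(n^{-1/(z-1)})$.
Hence $H(\xi_A)<\infty$, and Theorem \ref{limit} gives
$$\lim_{n\to\infty}\frac{\log R_n}{S_n}=(z-1)\frac{h_\mu(T)}{\mu(A)}\quad\text{a.e.}$$
This is the formula from which recurrence to balls is deduced in \cite[Section 4]{GKP}.
We do not repeat that deduction.

\section{Three counterexamples}

Each example is built from an ergodic probability preserving system $(Y,P,U)$ and a function $\varphi:Y\to\mathbb N$.
The tower $\{(y,l):0\le l<\varphi(y)\}$ carries a copy of $P$ on each level.
The map $T$ moves a point one level up, and sends the top of the column over $y$ to $(Uy,0)$.
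We identify $Y$ with level $0$, and write $t_j=\sum_{i<j}\varphi\circ U^i$.

In each case $Y$ is an atom of $\xi$, and the $\xi$-name of a point of $Y$ determines that point.
We replace the tower by the factor generated by $\xi$.
This makes $\xi$ a generator, and it changes neither $R_n$, nor the return times to atoms, nor the system induced on $Y$.
Below, $S_n$ counts visits to $Y$.

In the first two examples $U$ is the shift on independent variables $y_0,y_1,\dots$ with $P(y_0=k)=ck^{-3/2}$ for $k\ge1$, and $\varphi(y)=y_0$.
Then $0<h_\mu(T)<\infty$, and $\int_Y\varphi^\beta\,dP<\infty$ exactly when $\beta<\frac12$.

\begin{example}[$h_\mu(T)<\infty$ does not suffice]
Let $\xi$ consist of $Y$ and of the two sets of points $(y,l)$ with $l\ge1$ for which $y_l$ is even, respectively odd.
For $y\in Y$ and $n=t_m+1$ we have $S_n=m+1$.
The name of length $n$ reveals the parity of $y_{i+l}$ for all $i<m$ and $0\le l<y_i$.
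In particular it reveals the first $K_m=\max_{i<m}y_i$ parities.
So $R_n$ is at least the time that this block of parities takes to recur under $U$.
By Fact \ref{ow}, applied to the parity partition, $\log R_n\ge c_1K_m$ for large $m$, with $c_1>0$.
Moreover $P(K_m\le m^{3/2})\le\exp(-c_2m^{1/4})$ with $c_2>0$, so a.e.\ $K_m>m^{3/2}$ eventually.
Thus $\limsup\log R_n/S_n=\infty$, whereas the right side of \eqref{main} is finite with either definition of $\alpha$.

By renewal theory $Y$ is a Darling--Kac set with $a_n\sim c_3\sqrt n$, and its return times are independent.
So the limit form needs the same amendment.
\end{example}

\begin{example}[$\alpha$ cannot be read from one atom]
Let $D$ be the set of points $(y,l)$ such that $l$ is a positive multiple of $\lceil y_0^{2/3}\rceil$.
A column of large height $k$ has about $k^{1/3}$ levels in $D$, so $\mu(D)<\infty$.
On all of these but the highest, $\varphi_D=\lceil k^{2/3}\rceil$.
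Hence $\int_D\varphi_D^{1/4}\,d\mu$ diverges like $\sum_kk^{-3/2+1/3+1/6}=\sum_k1/k$.

Let $\xi$ consist of $Y$, $D$ and the rest of the space.
Then $\xi_Y$ is the partition by $y_0$, which has finite entropy, and $\alpha\ge\frac12$.
Theorem \ref{general} gives $\limsup\log R_n/S_n\le2h_\mu(T)$.
Computing the exponent from the atom $D$ alone would give at least $4h_\mu(T)$.
\end{example}

\begin{example}[$\alpha=0$ does not force an infinite upper limit]
Let $Uy=y+1$ on the $2$-adic integers, let $\nu$ be the $2$-adic valuation, and put $\varphi=2^{\nu^2}$ and $\xi=\{Y,X\setminus Y\}$.
Here $H(\xi_Y)<\infty$ and $h_\mu(T)=0$.
One of $y,\dots,y+2^k-1$ has valuation at least $k$.
So $S_n\le2^k$ for $n=2^{k^2}$, and $\alpha=0$ by Lemma \ref{growth}.

By the Borel--Cantelli lemma, $M_j=\max_{i<j}\nu(y+i)=O(\log j)$ a.e., so $\log t_j=O(\log^2j)$.
Adding $2^{M_m+1}$ to $y$ does not change the first $m$ valuations, so $\log r_m=O(\log m)$.
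By \eqref{incl}, $R_n\le t_{r_m}$ with $m=S_n$.
Therefore $\log R_n=O(\log^2S_n)$, and $\log R_n/S_n\to0$.
\end{example}

\end{document}
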